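\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Theo}[Lemma]{Theorem}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Alt}{Alt}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathbb F}

\title{\hfill{\normalsize MSC2020 20D20, 20D06, 20E28}\\[1cm]
\bfseries The Hall property $C_\pi$ in subgroups of $\pi'$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

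\begin{document}
\maketitle

\begin{abstract}
The property $C_\pi$ of a finite group means that its $\pi$-Hall subgroups exist and are conjugate. For $2\in\pi$ we prove that $C_\pi$ passes to every subgroup of $\pi'$-index, unless the group has a composition factor from an explicit list. Every simple group in the list does have a subgroup of $\pi'$-index without $\pi$-Hall subgroups. We also prove, with no exceptions, that the $\pi$-Hall subgroups which a $C_\pi$-group induces in a subgroup of odd index are conjugate in that subgroup.
\end{abstract}

\section*{Introduction}

All groups are finite, and $\pi$ is a set of primes with complement $\pi'$. For a positive integer $n$, let $\pi(n)$ be the set of its prime divisors, and let $n_\pi$ be its largest divisor involving only primes from $\pi$. For a group $G$ put $\pi(G)=\pi(|G|)$ and $\pi_G=\pi\cap\pi(G)$. A subgroup has \emph{$\pi'$-index} if no prime from $\pi$ divides its index, and a $\pi$-subgroup of $\pi'$-index is a \emph{$\pi$-Hall subgroup}. Let $k_\pi(G)$ be the number of conjugacy classes of such subgroups. Following P.~Hall [1], we write $G\in E_\pi$ if $k_\pi(G)\ge1$, and $G\in C_\pi$ if $k_\pi(G)=1$. For $A,H\le G$, the group of automorphisms of $A$ induced by $N_H(A)$ is denoted by $\Aut_H(A)$. The mark (mod CFSG) indicates dependence on the classification of finite simple groups.

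Vdovin and Revin [2, Theorem~1] proved that $HA\in C_\pi$ whenever $A$ is a normal subgroup and $H$ is a $\pi$-Hall subgroup of a $C_\pi$-group. They conjectured that $HA$ can be replaced by any overgroup of $H$, and confirmed this in [3,\,4]. The corresponding statement for Hall's property $D_\pi$ is proved in [5], and a Frattini argument for Hall subgroups in [6].

In these inheritance theorems the subgroup is assumed to contain a $\pi$-Hall subgroup of the whole group. One would like to assume only the evident necessary condition, that it has $\pi'$-index. It is observed in [2] that this is not enough: for $\pi=\{2,3\}$ and suitable $q$, the subgroup $\Omega_7(2)$ of the $C_\pi$-group $\Omega_7(q)$ has $\pi'$-index and no $\pi$-Hall subgroup. We determine the simple groups responsible for such examples for every $\pi$ containing~$2$. This is the essential case for the theorem of [2], since $E_\pi=C_\pi$ if $2\notin\pi$ by a theorem of Gross~[7].

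Let $2\in\pi$. In the list below $q$ is a power of a prime $p\notin\pi$, the sign $\e=\pm1$ is defined by $q\equiv\e\pmod4$, and $\eta=+$ or $-$ distinguishes linear and unitary groups. We call a simple $E_\pi$-group $S$ \emph{$\pi$-irregular} if one of the following holds.

\begin{itemize}
\item[(I1)] $\pi_S=\{2,3\}$, and $S$ is $\Alt_7$, $M_{11}$, or $M_{23}$.
\item[(I2)] $3\in\pi$, $5\notin\pi$, and $S$ is $\PSL_7^\eta(q)$ with $q\equiv\eta\pmod3$, or one of $\PSL_{14}^\eta(q)$, $\PSL_{15}^\eta(q)$, $\PSp_{14}(q)$, $\PO_{14}^\e(q)$, $\Omega_{15}(q)$, $\PO_{16}^-(q)$.
\item[(I3)] $\pi_S=\{2,3\}$, $(q^2-1)_\pi=24$, and $S$ is $\PSL_4^\e(q)$ with $q\equiv-\e\pmod3$, or one of $\Omega_7(q)$, $\PO_8^+(q)$, $\Omega_9(q)$, $F_4(q)$.
\item[(I4)] $S=G_2(q)$, $|S|_\pi\in\{1728,\,12096\}$, and $(q^3+\e)_\pi=2$.
\item[(I5)] $S=\PSp_{2m}(q)$ with $m\ge1$, and either $(q^2-1)_\pi=40$, or $q=q_0^2$ and $\PGL_2(q_0)\notin E_\pi$.
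\item[(I6)] $S=\PSL_n^\eta(q)$ with $n\ge3$ and $|S|_\pi\ne96$; the monomial subgroup contains a $\pi$-Hall subgroup of $S$; and for some partition $n=n_1+\dots+n_k$ the subgroup $\prod\GL_{n_i}^\eta(q)$ has $\pi'$-index in $\GL_n^\eta(q)$, although $n!/(n_1!\cdots n_k!)$ is not a $\pi'$-number.
\item[(I7)] $S={}^2G_2(q)$, $|S|_\pi\ne56$, and the order of $3$ modulo some odd $t\in\pi_S$ is divisible by~$3$.
\end{itemize}

These conditions are arithmetic; see (1) and Lemma~\ref{cross} below. If $3\notin\pi$, only (I5) and (I7) can occur. If $3,5\in\pi$, only (I4)--(I6) can occur. Our main result is the following.

\begin{Theo}\label{main} {\rm(mod CFSG)}
Let $2\in\pi$. If a $C_\pi$-group has no $\pi$-irregular composition factor, then all its subgroups of $\pi'$-index satisfy $C_\pi$. On the other hand, every $\pi$-irregular simple group has a subgroup of $\pi'$-index that does not satisfy~$E_\pi$.
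\end{Theo}

\begin{Cor}\label{crit} {\rm(mod CFSG)}
Let $2\in\pi$, and let $S$ be a simple $C_\pi$-group. Then $C_\pi$ is inherited by all subgroups of $\pi'$-index in $S$ if and only if $S$ is not $\pi$-irregular.
\end{Cor}

Small examples of failure in $C_\pi$-groups are $\Alt_6<\Alt_7$ and $\PGL_2(7)<\PSL_2(49)$ for $\pi=\{2,3\}$, and $\Alt_5<\PSL_2(19)$ for $\pi=\{2,5\}$. In all such examples it is existence that fails. Conjugacy holds with no exceptions, and under a weaker assumption on the index.

\begin{Theo}\label{odd} {\rm(mod CFSG)}
Let $\pi$ be any set of primes, and let $M$ be a subgroup of odd index in a $C_\pi$-group $G$. If two $\pi$-Hall subgroups of $M$ are each contained in a $\pi$-Hall subgroup of $G$, then they are conjugate in~$M$.
\end{Theo}

For $2\in\pi$, the special case of Theorem~\ref{odd} in which $M$ contains a $\pi$-Hall subgroup of $G$ is the overgroup theorem of [4]. An example at the end of the paper shows that the word ``odd'' cannot be omitted.

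We do not obtain an analogue of the list for $2\notin\pi$, where exceptions also exist (for instance $\Alt_5<\PSL_2(16)$ with $\pi=\{3,5\}$). The passage to almost simple groups follows the methods of [2,\,6], and the use of Sylow $2$-normalizers in Theorem~\ref{odd} is adapted from~[3].

\section{Notation and preliminary results}

Throughout this section $2\in\pi$. A \emph{class} in a group $A$ means a conjugacy class of $\pi$-Hall subgroups of $A$.

\begin{Lemma}\label{basic} {\rm([1, Lemma~1, Theorem~A1], [2, Lemmas~4, 6], [8, Lemma~2.1])}
Let $A\unlhd G$.

$(1)$ If $M$ has $\pi'$-index in $G$, then $M\cap A$ and $MA/A$ have $\pi'$-index in $A$ and $G/A$.

$(2)$ Every $\pi$-separable group satisfies $C_\pi$.

$(3)$ If $G/A$ is a $\pi$-group, then intersection with $A$ gives a bijection from the classes in $G$ onto the $G$-invariant classes in $A$. Hence $G\in E_\pi$ whenever $G/A\in E_\pi$ and $A$ has a $G$-invariant class.

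$(4)$ Two $\pi$-Hall subgroups with Sylow towers of the same complexion are conjugate.
\end{Lemma}

\begin{Lemma}\label{known} {\rm(mod CFSG)}
Let $H$ be a $\pi$-Hall subgroup of $G$, and let $A\unlhd G$.

$(1)$ {\rm[2, Theorem~1, Lemmas~9, 17]} If $G\in C_\pi$, then $G/A$ and $HA$ satisfy $C_\pi$. If, moreover, $A$ is a direct product of nonabelian simple groups $S_i$, then $\Aut_{HA}(S_i)\in C_\pi$.

$(2)$ {\rm[6, Theorem~1]} The subgroup $A$ has a $G$-invariant class. If $G\in C_\pi$, then the class of $H\cap A$ is $G$-invariant.

$(3)$ {\rm[3, Theorem~1]} If $G$ is simple, then $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$ for every $g\in G$.

$(4)$ {\rm[4, Theorem~2]} If $G\in C_\pi$, then every overgroup of $H$ satisfies $C_\pi$.
\end{Lemma}

By Lemmas~\ref{known}(1) and~\ref{basic}(3), a nonabelian composition factor $S$ of a $C_\pi$-group has a group of automorphisms fixing exactly one class. In particular $k_\pi(S)\ne2$; this remark is used in [2, Corollary~18].

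Call a simple group \emph{stable} if it has a class invariant under all its automorphisms. Let $\HH$ consist of the groups in which every subgroup of $\pi'$-index has only stable composition factors.

\begin{Lemma}\label{H}
$(1)$ Let $L=L_1\times\dots\times L_k\unlhd M$, where $M$ permutes the factors. If each $L_i$ has an $N_M(L_i)$-invariant class, then $L$ has an $M$-invariant class.

$(2)$ A group with stable composition factors satisfies $E_\pi$.

$(3)$ $\HH$ is closed under quotients, extensions, and subdirect products. It contains the $\pi$-separable groups and the groups $G$ with $\pi_G\subseteq\{2\}$.

$(4)$ {\rm(mod CFSG)} Suppose that a nonabelian simple group $S$ has a subgroup $N$ of $\pi'$-index, with stable composition factors, whose conjugacy class is $\Aut(S)$-invariant. Then $S$ is stable.
\end{Lemma}

\begin{proof}
For (1), choose an invariant class in one factor from each $M$-orbit, transport it to the other factors, and take the product. By (1), a minimal normal subgroup of a group as in (2) has an invariant class, so (2) follows by induction from Lemma~\ref{basic}(3). Statement (3) follows from Lemma~\ref{basic}(1) and Sylow's theorem. In (4), the normalizer of $N$ in $\Aut(S)$ has $\pi'$-index. Its composition factors are stable, since $N_S(N)/N$ is a $\pi'$-group and $\Out(S)$ is solvable. Thus $\Aut(S)\in E_\pi$, and Lemma~\ref{known}(2) applies.
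\end{proof}

By results of Hall and Thompson (see [8, Lemma~2.3]), $\Sym_m\in E_\pi$ precisely when $\pi\cap\pi(m!)\subseteq\{2\}$, or $m!$ is a $\pi$-number, or $m$ is a prime and $(m-1)!$ is a $\pi$-number, or $m\in\{7,8\}$ and $\pi\cap\pi(m!)=\{2,3\}$. The same holds for $\Alt_m$, and in these cases both groups satisfy $C_\pi$. We call $m$ \emph{admissible} if $\Sym_m\in E_\pi$, except when $m=7$ and $\pi\cap\pi(7!)=\{2,3\}$.

\begin{Lemma}\label{sym}
If $m$ is admissible, then $\Alt_m,\Sym_m\in\HH$. Moreover, $j$ is admissible if $j$ divides $m$ or $\binom mj$ is a $\pi'$-number.
\end{Lemma}

\begin{proof}
In the first two cases the first claim is clear. In the other two, a proper subgroup of $\pi'$-index in $\Alt_m$ has index $m$ or $35$, respectively, and is a $\pi$-group. Every $j\le m$ is admissible, except possibly $j=6,7$ when $m=8$. These do not divide $8$, and $\binom86$, $\binom87$ are even.
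\end{proof}

From now on $q$, $p$, and $\e$ are as in the Introduction, unless stated otherwise. Dickson's list of subgroups gives
\begin{equation}
\PGL_2(q)\in E_\pi\iff (q+\e)_\pi=2\ \text{ or }\ (q^2-1)_\pi=24.
\end{equation}
In these cases the dihedral subgroup of order $q-\e$, respectively $\Alt_4$, has $\pi'$-index in $\PSL_2(q)$.

Let $S$ be a simple classical group over $\F_q$ with $\pi_S\ne\{2\}$. Let $V$ be its natural module and $I(V)$ the isometry group (the form is zero in the linear case). We regard $\PSL_2(q)$ as symplectic, and take orthogonal groups of dimension at least $7$. We say that $S$ is \emph{standard of degree $m$} if $\Sym_m\in E_\pi$ and one of the following holds.
\begin{itemize}
\item[(L1)] $S=\PSL_n^\eta(q)$, $m=n\ge3$, $|S|_\pi\ne96$, and $\GL_1^\eta(q)\wr\Sym_n$ has $\pi'$-index in $\GL_n^\eta(q)$. This forces $\eta=\e$.
\item[(L2)] $S=\PSL_n^\eta(q)$, $n\ge3$, $m=[n/2]$, $\pi_S\subseteq\pi(q+\eta)$, and $\PGL_2(q)\in E_\pi$.
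\item[(Sp)] $S=\PSp_{2m}(q)$, $\pi_S\subseteq\pi(q^2-1)$, and $\PGL_2(q)\in E_\pi$.
\item[(O)] $S$ is orthogonal, $\pi_S\subseteq\pi(q-\e)$, and $m$ is the largest number of pairwise orthogonal planes of type $\e$ in $V$.
\end{itemize}
The standard groups of inadmissible degree are exactly the standard groups in (I2). If $\pi_S\subseteq\pi(q-\e)$, then one of the four conditions holds and (I6) fails, because then $|\GL_j^\e(q)|_\pi=(q-\e)_\pi^j(j!)_\pi$ for $j\le n$ in the case $S=\PSL_n^\e(q)$. In the four cases we let $S^*$ be $\PGL_n^\eta(q)$, $\PGL_n^\eta(q)$, $\mathrm{PGSp}_{2m}(q)$, and $\mathrm{PSO}(V)$, respectively.

The next two lemmas record the parts of the classification of Hall subgroups that we use.

\begin{Lemma}\label{cross} {\rm([8, Lemmas~3.1, 4.3, 4.4, 6.7, 7.1--7.6], [9, Lemma~5.1, Theorem~5.2], mod CFSG)}
Let $S$ be a simple group of Lie type over $\F_q$, with $p\notin\pi$ and $\pi_S\ne\{2\}$.

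$(1)$ If $S$ is a classical $E_\pi$-group and is not standard, then either
\begin{itemize}
\item[\rm(a)] $S$ is symplectic and $k_\pi(\PSL_2(q))=2$; or
\item[\rm(b)] $S$ is $\PSL_4^\eta(q)$, $\Omega_7(q)$, or $\Omega_9(q)$, and $k_\pi(S)=2$; or
\item[\rm(c)] $S=\PO_8^+(q)$ and $|S|_\pi=|\Omega_8^+(2)|$. This equality implies $k_\pi(S)=4$.
\end{itemize}

$(2)$ If $S=\PSp_{2m}(q)\in E_\pi$, then $\pi_S\subseteq\pi(q^2-1)$, and each $\pi$-Hall subgroup lies in a conjugate of the image of $\Sp_2(q)\wr\Sym_m$. If $S=\PSL_n^\eta(q)$ with $n=3$ or $n\ge5$, then each $\pi$-Hall subgroup stabilizes an orthogonal decomposition of $V$ into planes and lines, and the number of lines is not $2$. In a standard group of type {\rm(L1)} all $\pi$-Hall subgroups are monomial.

$(3)$ Let $S$ be of exceptional type, other than ${}^2G_2(q)$. Let $W$ be the Weyl group of $S$, but put $W=W(G_2)$ for ${}^3D_4(q)$ and $W=W(F_4)$ for $E_6^{-\e}(q)$. Then $S\in E_\pi$ if and only if either
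\begin{itemize}
\item[\rm(a)] $\pi_S\subseteq\pi(q-\e)$ and $\pi_W$ is $\{2\}$ or $\pi(W)$; here the normalizer $T.W$ of a maximal torus $T$ has $\pi'$-index, and the conjugacy class of $T$ is $\Aut(S)$-invariant; or
\item[\rm(b)] $S=G_2(q)$ and $|S|_\pi=12096=|G_2(2)|$; here $S\in C_\pi$.
\end{itemize}

$(4)$ ${}^2G_2(q)\in E_\pi$ if and only if $\pi_S\subseteq\pi(q+1)$ or $|S|_\pi=56$.
\end{Lemma}

\begin{Lemma}\label{other} {\rm([10, Theorems~1.2, 3.3], [11, Appendix~1], [3, Lemmas~11, 14], mod CFSG)}
Let $U$ be a proper $\pi$-Hall subgroup of a nonabelian simple group $S$, and let $\pi_S\ne\{2\}$.

$(1)$ If $3\notin\pi$, then $U$ has a Sylow tower.

$(2)$ If $S$ is sporadic or the Tits group, then $S$ and $\pi_S$ are as follows: $M_{11}$ with $\{2,3\}$ or $\{2,3,5\}$; $M_{22}$, $M_{24}$, or $J_4$ with $\{2,3,5\}$; $J_1$ with $\{2,3\}$, $\{2,7\}$, $\{2,3,5\}$, or $\{2,3,7\}$; $M_{23}$ with $\{2,3\}$, $\{2,3,5\}$, $\{2,3,5,7\}$, or $\{2,3,5,7,11\}$. In the second and third cases for $M_{23}$ there is more than one class.

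$(3)$ Let $S$ be of Lie type over $\F_q$, now in characteristic $p\in\pi$. Then either $U$ lies in a Borel subgroup; or $p=2$ and $U$ is the stabilizer of a singular point in $\PO_{2l}^+(q)$, $l\ge5$, or in $\PO_{2l}^-(q)$, $l\ge4$; or $S=\PSL_n(q)$ and $U$ is the stabilizer of a flag whose factors have, in some order, dimensions $(1,n-1)$, $(2,2)$, $(2,3)$, $(1,2,2)$, $(3,4)$, $(4,4)$, or $(5,6)$.
\end{Lemma}

We also need the maximal subgroups of odd index, found by Liebeck and Saxl [12] and by Kantor [13]. For the small classical groups see [14,\,15], and for the structure of the subgroups of maximal rank see~[16]. A \emph{subfield subgroup} will mean a group $S_1$ of the same type as $S$ over $\F_{q_1}$, where $q=q_1^c$ and $c$ is an odd prime ($c\ne3$ for ${}^3D_4$).

\begin{Lemma}\label{LS} {\rm(mod CFSG)} Let $q$ be odd.

$(1)$ Let $S$ be classical, let $X$ be $S$ or $S^*$, and let $M$ be a maximal subgroup of odd index in $X$ with $S\nleq M$. Up to an automorphism of $S$, the group $M\cap S$ is one of the following:
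\begin{itemize}
\item[\rm(a)] the normalizer of a subfield subgroup;
\item[\rm(b)] the stabilizer of a subspace, or of an orthogonal decomposition of $V$ into isometric subspaces; the subspaces are nondegenerate unless $S$ is linear;
\item[\rm(c)] a dihedral group, $\Alt_4$, $\Sym_4$, $\Alt_5$, or $\PGL_2(\sqrt q)$ in $\PSL_2(q)$;
\item[\rm(d)] $M_{10}$ in $\PSU_3(5)$, $2^4.\Alt_5$ in $\PSp_4(q)$, $\mathrm{PGSp}_4(q)$ in $\PSL_4^{-\e}(q)$, $2^4.\Alt_6$ in $\PSL_4^\e(q)$, $\Omega_7(2)$ in $\Omega_7(q)$, or $\Omega_8^+(2)$ in $\PO_8^+(q)$.
\end{itemize}

$(2)$ A maximal subgroup $M$ of odd index in a simple group $S$ of exceptional type is the normalizer of a subfield subgroup or appears in the table.
$$
\begin{array}{l|l|l}
S&\text{subsystem type}&\text{other subgroups}\\ \hline
{}^2G_2(q)&&2\times\PSL_2(q),\ \text{solvable groups}\\
G_2(q)&A_1^2,\ A_2^\e&2^3.\PSL_3(2),\ G_2(2)\\
{}^3D_4(q)&A_1(q)A_1(q^3),\ A_2^\e&G_2(q)\\
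F_4(q)&B_4,\ D_4&\\
E_6^\eta(q)&D_5^\eta,\ D_4&T.W\\
E_7(q)&A_1D_6,\ A_1^3D_4,\ A_1^7&T.W\\
E_8(q)&D_8,\ D_4^2,\ A_1^8&T.W
\end{array}
$$
In the middle column $M$ is the normalizer of a subsystem subgroup, or a parabolic subgroup for $D_5$ in $E_6(q)$. It has a normal subgroup $M_0$ such that $M/M_0$ is a section of $W$ and $M_0$, modulo its solvable radical, is a subdirect product of almost simple groups with socles of the indicated types. These almost simple groups contain all inner-diagonal automorphisms for each factor $A_1$, and for the factor $D_4$ in $E_6^\eta(q)$.
\end{Lemma}

\begin{Lemma}\label{subfield}
Let $S$ be a simple group of Lie type over $\F_q$, with $p\notin\pi$, other than ${}^2G_2(q)$. Suppose that the normalizer of a subfield subgroup $S_1$ has $\pi'$-index. Then each of the conditions {\rm(L1), (L2), (Sp), (O), (I2)--(I6)}, and each of the arithmetic conditions in Lemma~{\rm\ref{cross}}, holds for $S_1$ if and only if it holds for~$S$.
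\end{Lemma}

\begin{proof}
Write the order formula as $|S|=d^{-1}q^N\prod f_i(q)$, where each $f_i$ is $x^j\pm1$ or $x^8+x^4+1$, and one of them is $x^2-1$. The quotients $f_i(q)/f_i(q_1)$ are odd integers. Since $|N_S(S_1)|$ divides $q_1^N\prod f_i(q_1)$, the $\pi$-part of their product divides $d$.

Suppose that $t\in\pi$ divides one of the quotients. Then $t$ is an odd divisor of $d$. So $t\mid q-\eta$, and either $S=\PSL_n^\eta(q)$ with $t\mid n$, or $S=E_6^\eta(q)$ with $t=3$. If $t\mid q_1-\eta$, then $t=c$ and $t$ divides every quotient. Otherwise $\eta q_1$ has order $c$ modulo $t$, so $t\ge7$, and $t$ divides $(q^j-\eta^j)/(q_1^j-\eta^j)$ whenever $c\nmid j$. In both cases the $t$-part of the product exceeds $d$, a contradiction.

Hence $f_i(q)_\pi=f_i(q_1)_\pi$ for all $i$. It follows that $(q\pm1)_\pi=(q_1\pm1)_\pi$ and $|S|_\pi=|S_1|_\pi$. In the same way the $\pi$-parts of $q^3\pm1$ are preserved for $G_2(q)$, and those of $\sqrt q\pm1$ are preserved when $q$ is a square. Also $q\equiv q_1\pmod{12}$. The conditions in question depend only on these data.
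\end{proof}

\begin{Lemma}\label{classical} {\rm(mod CFSG)}
Let $S$ be standard of admissible degree $m$, and suppose that {\rm(I6)} fails. Then $S^*\in\HH$. If $S$ is not $\pi$-irregular, then $S\in\HH$.
\end{Lemma}

\begin{proof}
We use induction on $|S|$. Put $X=S^*$ if $S$ is $\pi$-irregular, and $X=S$ otherwise. In the former case (I3) or (I5) holds, so $X/S$ is a $2$-group. It suffices to prove that $X\in\HH$. Fix an odd prime $t\in\pi_S$.

In the cases (L2), (Sp), and (O), let $B$ be $\GL_2^\eta(q)$, $\Sp_2(q)$, and $\mathrm O_2^\e(q)$, respectively. A nondegenerate subspace $U$ of $V$ (any subspace in the linear case) is an orthogonal sum of $m(U)$ planes with isometry group $B$ and a subspace $U_0$ containing no such plane. Here $\dim U_0\le2$ and $m(V)=m$. The order formulas (see [8, Lemma~2.6]) give
\begin{equation}
\begin{gathered}
(B\wr\Sym_{m(U)})\times I(U_0)\ \text{ has $\pi'$-index in }I(U),\\
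|I(U)|_t=(q^2-1)_t^{m(U)}\,(m(U)!)_t.
\end{gathered}
\end{equation}

The group $S$ is stable by Lemma~\ref{H}(4). For $\PSL_2(q)$ take as $N$ one of the subgroups named after (1). In the case (L1) take the monomial subgroup. In the other cases take the subgroup given by (2) for $U=V$; in the case (O) it is a torus normalizer whose conjugacy class is invariant also under triality.

It remains to show that every maximal subgroup $M$ of $\pi'$-index in $X$ lies in $\HH$. Such a subgroup does not contain $S$, and we follow Lemma~\ref{LS}(1). In case (a), induction applies to $S_1$ by Lemma~\ref{subfield}. The group $M$ is an extension of $S_1$ (of $S_1^*$, if $X=S^*$) by a solvable group, so $M\in\HH$.

\smallskip
\emph{Case} (b). Let $V_1,\dots,V_k$ be the summands of the decomposition. For a subspace stabilizer, $k=2$ and these are the subspace and a complement. We claim first that either $M$ is solvable, or $k$ is admissible and the nonabelian composition factors of the $I(V_i)$ satisfy the hypotheses of the lemma.

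Consider the types (L2), (Sp), and (O), and put $m_i=m(V_i)$. Clearly $\sum m_i\le m$. For a subspace stabilizer, comparison of $t$-parts in (2) gives $m_1+m_2=m$. The first line of (2) then shows that $\binom m{m_1}$ is a $\pi'$-number, so $m_1$ and $m_2$ are admissible. For a decomposition with $m_1\ge1$, the number $(m_1!)^kk!$ divides $(km_1)!$, so comparison of $t$-parts gives $km_1=m$. Thus $k$ and $m_1$ are admissible. For a decomposition with $m_1=0$, we have $k\le2m+1$ and $(k!)_t\ge t^m(m!)_t$. The exponent of $t$ in $k!$ is at most $(k-1)/(t-1)$, with equality only if $k$ is a power of $t$. Hence $k=3$, and $M$ is solvable. The orthogonal groups of dimension at most $6$ cause no difficulty, because in the case (O) their simple factors are $\PSL_2(q)$, $\PSL_2(q^2)$, $\PSp_4(q)$, and $\PSL_4^\pm(q)$, all standard of degree at most~$4$.

Consider the type (L1), and put $n_i=\dim V_i$. For a subspace stabilizer, $\binom n{n_1}$ is a $\pi'$-number, since (I6) fails. So $n_i$ is admissible, and the monomial subgroup has $\pi'$-index in $\GL_{n_i}^\eta(q)$. A partition of $n_i$ as in (I6) would extend to such a partition of $n$, so the claim holds. For a decomposition, $k$ and $n_1$ are admissible as divisors of $n$, and we may assume that $n_1>1$. If $n!$ is a $\pi$-number, take a prime $r$ with $n/2<r\le n$. Then $|\GL_n^\eta(q)|_r=r(q-\eta)_r^n$ is not a $k$th power, whereas $|\GL_{n_1}^\eta(q)\wr\Sym_k|_r$ is; this is a contradiction. As $n$ is composite, either $\pi\cap\pi(n!)=\{2\}$, or $n=8$ and $\pi\cap\pi(n!)=\{2,3\}$. In both cases $\pi_S\subseteq\pi(q-\e)$ (for $n=8$ note that $3^4$ divides $|S|$), and the claim follows.

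By induction, the groups $\GL^\eta(V_i)$, $\mathrm{GSp}(V_i)$, or $\mathrm O(V_i)$, as appropriate, now lie in $\HH$. For small orthogonal groups we use the following facts: $\SO_3(q)\simeq\PGL_2(q)$; the group $\mathrm{PSO}_4^+(q)$ is a subdirect product of two copies of $\PGL_2(q)$; $\SO_5(q)\simeq\mathrm{PGSp}_4(q)$; and, in the case (O), the groups $\Omega_4^-(q)\simeq\PSL_2(q^2)$ and $\PO_6^\pm(q)$ are not $\pi$-irregular. If $S$ is symplectic and not $\pi$-irregular, then also $\Sp(V_i)\in\HH$, since (I5) depends only on~$q$.

Pass to linear groups. The kernel of the action of $M$ on the summands is, modulo a solvable normal subgroup, a subdirect product of the groups that it induces on the $V_i$. The quotient of $M$ by this kernel is solvable, $\Alt_k$, or $\Sym_k$. For linear and unitary groups the induced groups are $\GL^\eta(V_i)$. For symplectic groups they are $\Sp(V_i)$ if $X=S$, and $\mathrm{GSp}(V_i)$ if $X=S^*$. For orthogonal groups already $M\cap S$ induces $\mathrm O(V_i)$, unless some $V_i$ is a hyperplane. In all these cases $M\in\HH$ by Lemma~\ref{H}(3).

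Let $V_1$ be a hyperplane of an orthogonal space. If $X=S^*$, then $\mathrm O(V_1)$ is again induced. If $\dim V$ is even, then $m_1=m$ forces $\dim V=2m+2$, and then $S=S^*$. So let $\dim V$ be odd and $X=S$. Then $\PO(V_1)$ is not $\pi$-irregular, for otherwise $S=\Omega_9(q)$ would satisfy (I3). Again $M\in\HH$.

\smallskip
\emph{Case} (c). The group $\Alt_5$ lies in $\HH$ unless $\pi\cap\{2,3,5\}=\{2,5\}$, and then it has $\pi'$-index only if $(q^2-1)_\pi=40$. By induction, $\PGL_2(\sqrt q)$ lies in $\HH$ if it satisfies $E_\pi$. So if $M\notin\HH$, then (I5) holds and $X=\PGL_2(q)$. But the subgroup in question is then self-normalizing in $X$, while $M$ has odd index.

\smallskip
\emph{Case} (d). The group $\PSU_3(5)$ is not standard. The subgroup $2^4.\Alt_5$ does not have $\pi'$-index, as $t^2$ divides $|\PSp_4(q)|$. The subgroup $\mathrm{PGSp}_4(q)$ lies in $\HH$ by induction. If $2^4.\Alt_6$ has $\pi'$-index, then $t^3\nmid|S|$. So $S$ is of type (L2) and $t\mid q+\e$, and (1) yields (I3). If $\Omega_7(2)$ or $\Omega_8^+(2)$ has $\pi'$-index, then (2) yields (I3). Thus $X=S^*$ in the last three cases. However, the normalizers of these three subgroups in $S^*$ are $2^4.\Sym_6$, $\Omega_7(2)$, and $\Omega_8^+(2)$ (see [15]), and they have even index.
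\end{proof}

\begin{Lemma}\label{exceptional} {\rm(mod CFSG)}
Let $S$ be a simple $E_\pi$-group of exceptional Lie type over $\F_q$, with $p\notin\pi$. If $S$ is not $\pi$-irregular, then $S\in\HH$.
\end{Lemma}

\begin{proof}
We may assume that $\pi_S\ne\{2\}$, and we use induction on $|S|$. The group $S$ is stable by Lemmas~\ref{cross}(3) and~\ref{H}(4), or, for Ree groups, by Lemmas~\ref{other}(1) and~\ref{basic}(4). Let $M$ be a maximal subgroup of $\pi'$-index. We show that $M\in\HH$.

Let $S={}^2G_2(q)$. Every odd $t\in\pi_S$ divides $q^3+1$. If $M=2\times\PSL_2(q)$, it follows that $\pi_S\subseteq\pi(q+1)$. Since $q$ is not a square and $5\nmid q^2-1$, Lemma~\ref{classical} gives $M\in\HH$. Let $M={}^2G_2(q_1)$. If $|S|_\pi=56$, then induction applies when $q_1>3$. When $q_1=3$, the proper subgroups of $\pi'$-index in $M'=\PSL_2(8)$ are conjugate of order $56$, so again $M\in\HH$. If $|S|_\pi\ne56$, then every odd $t\in\pi_S$ divides $q+1$ and $|M|$, and hence divides $q_1^3+1$. As (I7) fails, $t\mid q_1+1$, and induction applies.

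For the other types, subfield subgroups are covered by Lemma~\ref{subfield}. In case (b) of Lemma~\ref{cross}(3), the subgroup of type $A_2^\e$ has index $q^3(q^3+\e)/2$, which is not a $\pi'$-number because (I4) fails. The subgroups of type $A_1^2$ and $2^3.\PSL_3(2)$ have index divisible by $3$, and $G_2(2)$ is a $\pi$-group.

So let $\pi_S\subseteq\pi(q-\e)$. Then $t^2$ divides $|S|$ for every odd $t\in\pi_S$. This excludes $2^3.\PSL_3(2)$, and $G_2(2)$ can have $\pi'$-index only if (I4) holds. The index of $G_2(q)$ in ${}^3D_4(q)$ is divisible by $3$, so for this subgroup $3\notin\pi$ and induction applies. All sections of $W$, and the group $T.W$, lie in~$\HH$.

There remains the middle column of the table. Each simple factor is standard, and its degree $m$ is admissible because $m\le4$ or $\Sym_m$ embeds in $W$. By Lemma~\ref{classical}, the groups $\PGL_2(q)$, $\PGL_2(q^3)$, and $\PSL_3^\e(q)$ that occur lie in $\HH$, and so do the orthogonal factors unless they satisfy (I3). In the latter case $\pi_S=\{2,3\}$. The condition on $W$ and the assumption on $S$ then leave only the factor $\PO_8^+(q)$ in $E_6^{-\e}(q)$. The almost simple group induced on this factor has the subnormal subgroup $\mathrm{PSO}_8^+(q)\in\HH$, with all remaining composition factors cyclic. Thus $M\in\HH$ by Lemma~\ref{H}(3).
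\end{proof}

\begin{Lemma}\label{almost} {\rm(mod CFSG)}
Let $X$ be an almost simple $C_\pi$-group whose socle $S$ is not $\pi$-irregular, and let $X/S$ be a $\pi$-group. Then every subgroup $Y$ of $\pi'$-index in $X$ satisfies $E_\pi$.
\end{Lemma}

\begin{proof}
If $S\in\HH$, we are done by Lemma~\ref{H}. So we assume that $S$ is not a $\pi$-group and $\pi_S\ne\{2\}$. Put $L=Y\cap S$, and note that $X=YS$. By Lemma~\ref{basic}(3), $S$ has exactly one $X$-invariant class, say that of $U$, and it suffices to find a $Y$-invariant class in $L$. This is clear if $L=S$ or $L$ is a $\pi$-group.

\emph{Alternating and sporadic groups.} The alternating groups are covered by Lemma~\ref{sym}. For the sporadic groups we use Lemma~\ref{other}(2) and the lists of maximal subgroups [17,\,12]. Since $\Out(M_{23})=1$, the cases with several classes do not occur. For $M_{11}$, $M_{22}$, and $M_{24}$ with $\pi_S=\{2,3,5\}$, and for $M_{23}$ with $\pi_S=\{2,3,5,7,11\}$, the proper subgroups of $\pi'$-index form one class of $\pi$-Hall subgroups. So these groups lie in $\HH$. The maximal subgroups of $\pi'$-index in $J_4$ are $2^{11}{:}M_{24}$ and $2^{1+12}.3.M_{22}.2$. The proper subgroups of odd index in $J_1$ are solvable or isomorphic to $2\times\Alt_5$. Hence $J_4$ and $J_1$ lie in $\HH$ as well.

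\emph{Lie type in characteristic $p\in\pi$.} The group $L$ contains $O_p(B)$ for a Borel subgroup $B$, so $O^{p'}(R)\le L\le R=LB$ for some parabolic subgroup $R$ [18, Theorem~2.6.7]. In particular, $L\cap B$ has $\pi'$-index in $B$. If $U$ lies in a Borel subgroup, then $L\cap B$ contains a $\pi$-Hall subgroup of $S$. This subgroup has a Sylow tower, so its class in $L$ is $Y$-invariant.

Otherwise $B$ is a $\pi$-group and $L=R$. Let $L\ne S$, and apply Lemma~\ref{other}(3). For the orthogonal groups, $U$ has the least index among proper parabolic subgroups and $|S:L|$ divides $|S:U|$, so $L$ is a $\pi$-group. Let $S=\PSL_n(q)$. Any reordering of the dimensions in the flag again gives a $\pi$-Hall subgroup. Since there is only one invariant class, $U$ has type $(2,2)$, $(4,4)$, or $(2,1,2)$, and in the last case $X$ acts nontrivially on the Dynkin diagram. Now $q+1$ is a $\pi$-number, and so is $q^2+1$ if $n=8$. For $n=4,8$, the index of the stabilizer of a $j$-space with $j\ne n/2$ is divisible by one of these numbers. For $n=5$, the type of $L$ is symmetric, and the parabolic subgroup of type $(1,3,1)$ has index divisible by $q+1$. In each case $L$ is conjugate to $U$.

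\emph{Lie type in characteristic $p\notin\pi$.} By Lemmas~\ref{classical} and~\ref{exceptional}, only the cases (a)--(c) of Lemma~\ref{cross}(1) remain. Case (b) is impossible, as $k_\pi(S)\ne2$.

In case (a), let $N\ge U$ be a conjugate of the image of $\Sp_2(q)\wr\Sym_m$. Then $X=SN_X(N)$. By Lemma~\ref{known}(3), the class of $U$ in $N$ is $N_X(N)$-invariant. So $N_X(N)$ contains a $\pi$-Hall subgroup of $X$, and it satisfies $C_\pi$ by Lemma~\ref{known}(4). But its composition factor $\PSL_2(q)$ has exactly two classes, a contradiction.

In case (c), we have $7\nmid q^2-1$. Subspace stabilizers have even index. The stabilizers of decompositions into $2$- or $4$-spaces have order prime to $7$, and those of decompositions into lines have index divisible by $3$. By repeated use of Lemmas~\ref{LS}(1) and~\ref{subfield}, $L$ is either the $\pi$-group $\Omega_8^+(2)$ or a group $\PO_8^+(q')$ that again has four classes. By Lemma~\ref{known}(3), these four classes lie in different classes of $S$. So one of them lies in the class of $U$, and it is $Y$-invariant.
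\end{proof}

\section{Hall subgroups in subgroups of $\pi'$-index}

Here we prove Theorem~\ref{main} and Corollary~\ref{crit}, and then turn to subgroups of odd index.

\medskip
\noindent\emph{Proof of Theorem~\ref{main}.} Let $G$ be a counterexample of least order to the first assertion, and let $M\notin C_\pi$ be a subgroup of $\pi'$-index. Choose a minimal normal subgroup $A$ of $G$. By Lemma~\ref{known}(4),

\smallskip
(1) \emph{$M\notin E_\pi$.}

\smallskip
(2) \emph{$G=HA=MA$ for a $\pi$-Hall subgroup $H$ of $G$.}

Indeed, $G/A\in C_\pi$, so by minimality $MA$ contains $HA$ for some $H$. The group $HA$ satisfies $C_\pi$ and has no $\pi$-irregular composition factor. Its subgroup $M\cap HA$ has index $|A:M\cap A|$, a $\pi'$-number, and does not satisfy $E_\pi$ by (1). Hence $HA=G$.

\smallskip
Since $G$ is not $\pi$-separable, $A$ is a direct product of nonabelian simple groups $S_1,\dots,S_k$. Put $L_i=M\cap S_i$ and $L=L_1\times\dots\times L_k$.

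\smallskip
(3) \emph{Each $L_i$ has an $N_M(S_i)$-invariant class.}

By Lemma~\ref{known}(1), $X=\Aut_G(S_i)$ satisfies $C_\pi$, and $X/S_i$ is a $\pi$-group by (2). The subgroup $Y=\Aut_M(S_i)$ satisfies $X=YS_i$ and contains $L_i$ as a normal subgroup. As $L_i$ has $\pi'$-index in $S_i$, so does $Y$ in $X$. Lemma~\ref{almost} gives $Y\in E_\pi$, and (3) follows from Lemma~\ref{known}(2).

\smallskip
By (3) and Lemma~\ref{H}(1), $L$ has an $M$-invariant class. The group $M/L$ is an extension of the $\pi'$-group $(M\cap A)/L$ by a $\pi$-group. So $M\in E_\pi$ by Lemma~\ref{basic}, contrary to~(1).

\smallskip
For the second assertion we exhibit the required subgroup in each case. Recall that $E_\pi$ passes to normal subgroups and quotients.

(I1) Take $\Alt_6$, $M_{10}$, and $M_{22}$, of indices $7$, $11$, and $23$.

(I2) By Lemma~\ref{cross} we have $7\notin\pi$, and $S$ is standard of degree $7$ or is symplectic with $\pi_S\subseteq\pi(q^2-1)$. Take the stabilizer of a decomposition $V=V_1\perp V_2$, where $V_1$ is the sum of six lines for $\PSL_7^\eta(q)$, and of six planes as in formula (2) otherwise. The order formulas show that it has $\pi'$-index. Its composition factor $\PSL_6^\eta(q)$, $\PSL_{12}^\eta(q)$, $\PSp_{12}(q)$, or $\PO_{12}^+(q)$ does not satisfy $E_\pi$, by Lemma~\ref{cross}.

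(I3) Here $q$ is an odd power of $p$, and $p\equiv\pm3\pmod8$. The five groups contain, respectively,
$$2^4.\Alt_6,\qquad \Omega_7(2),\qquad \Omega_8^+(2),\qquad W(E_8),\qquad 2^2.\Omega_8^+(2).\Sym_3.$$
For the first four see [15]. The last lies in $2^2.\PO_8^+(p).\Sym_3\le F_4(p)$: the group $\Out(\PO_8^+(p))\simeq\Sym_4$ permutes the four conjugacy classes of subgroups $\Omega_8^+(2)$ naturally, so $\Sym_3$ fixes one of them. The $\pi$-parts of the five orders are $2^73^2$, $2^93^4$, $2^{12}3^5$, $2^{14}3^5$, and $2^{15}3^6$, and in each case this equals $|S|_\pi$. None of $\Alt_6$, $\Omega_7(2)$, $\Omega_8^+(2)$ has a $\{2,3\}$-Hall subgroup.

(I4) If $|S|_\pi=1728$, take $G_2(2)$, which has no subgroup of index $7$. Otherwise take $\SL_3^\e(q).2$, of index $q^3(q^3+\e)/2$. It does not satisfy $E_\pi$ by Lemma~\ref{cross}, since $7\in\pi$ divides its order but does not divide $q^2-1$.

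(I5) Let $N$ be $\Alt_5$ or $\PGL_2(q_0)$, respectively; then $N\notin E_\pi$. This subgroup has $\pi'$-index in $\PSL_2(q)$. In the second case the index is $q_0(q+1)/2$, and $(q+1)_\pi=2$ by Dickson's list, because $\PSL_2(q)\in E_\pi$ and $q$ is a square. Take the image of $\widetilde N\wr\Sym_m$, where $\widetilde N$ is the preimage of $N$ in $\Sp_2(q)$.

(I6) Take the subgroup corresponding to $\prod\GL_{n_i}^\eta(q)$. A $\pi$-Hall subgroup $U$ of it would be a $\pi$-Hall subgroup of $S$, and so would be monomial in some basis. The diagonal $2$-elements in the preimage of $U$ have distinct characters on the basis lines. So every $U$-invariant subspace is spanned by basis lines. Then $\prod\Sym_{n_i}$ would contain a $\pi$-Hall subgroup of $\Sym_n$, contrary to (I6).

(I7) We have $\pi_S\subseteq\pi(q+1)$. Among the integers $q^{1/3^j}$, $j\ge0$, choose the least $q_1$ with $\pi_S\subseteq\pi(q_1+1)$. By (I7), $q_1=q_2^3$ for an integer $q_2$. For odd $t\in\pi_S$ we have $|S|_t=(q+1)_t=(q_2^3+1)_t$, so ${}^2G_2(q_2)$ has $\pi'$-index. Since $|S|_\pi\ne56$, we get $q_2>3$, and ${}^2G_2(q_2)\notin E_\pi$ by Lemma~\ref{cross}(4).\qed

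\medskip
\noindent\emph{Proof of Corollary~\ref{crit}.} The two implications are the two assertions of Theorem~\ref{main}.\qed

\medskip
For nonsimple groups the hypothesis of Theorem~\ref{main} is sufficient but not necessary. For example, if $\Omega_7(q)$ satisfies (I3), then $\SO_7(q)\in\HH$ by Lemma~\ref{classical}.

To prove Theorem~\ref{odd} we need two more lemmas, in which $2\in\pi$. Consider the following property of a nonabelian simple group $S$.

\smallskip
$(*)$ \emph{Let $L$ have odd index in $S$, let $U$ be a $\pi$-Hall subgroup of $S$, and let $s\in S$. If $U\cap L$ and $U^s\cap L$ are $\pi$-Hall subgroups of $L$, then they are conjugate in $L$.}

\begin{Lemma}\label{product}
Let $A\unlhd G$ be a direct product of simple groups $S_i$ satisfying $(*)$, and let $M$ have odd index in $G$. Let $H_1,H_2$ be $\pi$-Hall subgroups of $G$ such that $H_1\cap A$ and $H_2\cap A$ are conjugate in $A$. If $K_j=H_j\cap M$, $j=1,2$, are $\pi$-Hall subgroups of $M$ and $K_1A=K_2A$, then $K_1$ and $K_2$ are conjugate in $M$.
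\end{Lemma}

\begin{proof}
Put $L=\prod(M\cap S_i)$. The group $(M\cap A)/L$ has odd order, so $(M\cap K_1A)/L$ is $\pi$-separable. After conjugating $H_2$ by an element of $M\cap A$, we may assume that $K_1L=K_2L$. By $(*)$, the groups $K_1\cap S_i$ and $K_2\cap S_i$ are conjugate in $M\cap S_i$. So $K_1\cap L$ and $K_2\cap L$ are conjugate in $L$, and Lemma~\ref{basic}(3) applies to $K_1L$.
\end{proof}

\begin{Lemma}\label{star} {\rm(mod CFSG)} Every nonabelian simple group satisfies $(*)$.
\end{Lemma}

\begin{proof}
Put $K_1=U\cap L$ and $K_2=U^s\cap L$. If $U$ has a Sylow tower, then Lemma~\ref{basic}(4) applies. So we assume that $U\ne S$, that $3\in\pi$, and that $U$ lies in no Borel subgroup. After conjugating in $L$, we may assume that $K_1\cap K_2$ contains a Sylow $2$-subgroup $P$ of $S$, and then that $s\in N_S(P)$. If $R=\langle U,N_S(P)\rangle$ is $\pi$-separable, then $K_1$ and $K_2$ are conjugate in $R\cap L$. In particular, we may assume that $N_S(P)\nleq U$.

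We now use Kondrat'ev's description of $N_S(P)$, as stated in [3, Lemma~12], together with Lemma~\ref{other}. In characteristic $2$, a parabolic subgroup $U$ contains $N_S(P)$. What remains is $J_1$ and, for odd $q$, the groups $E_6^\eta(q)$, $\PSL_n^\eta(q)$ with $n=3$ or $n\ge5$, and $\PSp_{2m}(q)$.

In $J_1$ we have $U\simeq2\times\Alt_5$, and $L$ is $S$, a solvable group, or a $\pi$-group. In $E_6^\eta(q)$ the characteristic is not in $\pi$, and $R$ lies in an extension of a torus by a $\pi$-group [3, Lemma~26]. In $\PSL_2(q)$, either $U$ is dihedral or $\Alt_4$ and has a Sylow tower, or $U$ is $\Sym_4$ or $\Alt_5$ and contains $N_S(P)$.

Let $S=\PSL_n^\eta(q)$. Then $N_S(P)=P\times C$ with $C$ of odd order. We work with preimages in $\SL_n^\eta(q)$. Suppose that $P$ stabilizes an orthogonal decomposition of $V$ into planes and lines, the number of lines being different from $2$. The subgroup of $P$ fixing all summands acts on them absolutely irreducibly, and they are pairwise nonisomorphic, as is seen from the elements acting on them by $\pm1$. Therefore $C$ acts by scalars on each summand. Such a decomposition always exists, so $C$ fixes every $P$-invariant subspace. If $p\in\pi$, then $U$ is a flag stabilizer and hence $C\le U$. If $p\notin\pi$, then by Lemma~\ref{cross}(2) we can choose a $U$-invariant decomposition, and $R$ is an extension of an abelian group by a $\pi$-group.

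Finally, let $S=\PSp_{2m}(q)$ with $m\ge2$; then $p\notin\pi$. The group $U$ lies in the image $B.\Sym_m$ of $\Sp_2(q)\wr\Sym_m$, and so does $N_S(P)$ (see the proof of [3, Lemma~27]). Sylow $2$-subgroups of $\Sym_m$ are self-normalizing, so $N_S(P)\le PB$, and we may take $s\in B$. Put $N=UB$. Since $N/B$ is a $\pi$-group, $K_1B=(L\cap N)B=K_2B$. The center $Z$ of $B$ lies in $P$, and $B/Z$ is a direct product of copies of $\PSL_2(q)$, for which $(*)$ is already proved. Apply Lemma~\ref{product} to $N/Z$, $B/Z$, and $(L\cap N)/Z$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{odd}.} If $2\notin\pi$, then all $\pi$-Hall subgroups of $M$ are conjugate by [7]. Let $2\in\pi$, and let $K_1,K_2$ be the two subgroups. We use induction on $|G|$, and choose a minimal normal subgroup $A$. Since $G/A\in C_\pi$, we may assume, after conjugating in $M$, that $K_1A=K_2A$. If $A$ is abelian, then $M\cap K_1A$ is $\pi$-separable and we are done. Otherwise Lemmas~\ref{known}(2) and~\ref{star} show that the hypotheses of Lemma~\ref{product} hold.\qed

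\medskip
\textsc{Example.} Let $\pi=\{2,3\}$ and $G=\Alt_8$. The $\pi$-Hall subgroups of $G$ are the stabilizers of partitions into two $4$-sets, so $G\in C_\pi$. Let $M=\PSL_2(7)$ act on the projective line; its index in $G$ is $120$. It has two classes of $\pi$-Hall subgroups, isomorphic to $\Sym_4$. In each of these subgroups the normal subgroup $\Alt_4$ has two orbits of length $4$. Hence both classes consist of subgroups contained in $\pi$-Hall subgroups of $G$, and Theorem~\ref{odd} fails for subgroups of even index.

\end{document}
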